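# Bootstrap percolation from small sets: bottlenecks, expanders and degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(G,r)$ be the least number of seeds that infect an $n$-vertex graph $G$ in $r$-neighbour bootstrap percolation. We prove that, for every graph and every $h\ge4$,
$$m(G,r)=O_r\big(n/h^{r/(r-1)}+\nu_h\log\log h\big).$$
Here $\nu_h$ is the largest number of disjoint sets $T$ that each have fewer than $h|T|$ outgoing edges. Coja-Oghlan, Feige, Krivelevich and Reichman conjectured that $m(G,2)=O(n/d^2)$ for $d$-regular graphs with a constant spectral gap. Our bound proves this for all $n\ge d^2\log\log d$. It also proves their conjecture on graphs without 4-cycles up to a factor $\log\log d$, and it gives new degree-sequence bounds for every $r$. Finally, we show that random seeds of density $O_r(h^{-r/(r-1)})$ infect every sufficiently large graph of edge expansion $h$. This density is optimal up to the constant.

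## 1. Introduction

Fix $r\ge 2$ and put
$$\gamma=\frac r{r-1}.$$
Let $G=(V,E)$ be a graph on $n$ vertices. Start with an infected set $A$ of *seeds*, and repeatedly infect every vertex that has at least $r$ infected neighbours. The final infected set is denoted $\langle A\rangle$. The set $A$ is *contagious* if $\langle A\rangle=V$, and $m(G,r)$ is the least size of a contagious set. Logarithms are to base 2.

### 1.1 Previous results

Which conditions on a graph force a small contagious set?

For dense graphs, Freund, Poloczek and Reichman [8] showed that Ore's condition gives $m(G,2)=2$. Dairyko, Ferrara, Lidický, Martin, Pfender and Uzzell [6] proved sharper Ore- and Chvátal-type conditions. Apart from finitely many graphs, the exceptions to their Ore-type theorem consist of two near-cliques joined by at most two edges. Gunderson [9] and Wesolek [16] treated $r\ge3$.

At all densities one has [1, 13]
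$$m(G,r)\le\sum_v\min\{1,\,r/(d(v)+1)\},\tag{1}$$
with equality for disjoint unions of cliques.

In these extremal examples the obstruction is a collection of disjoint, poorly attached sets. Coja-Oghlan, Feige, Krivelevich and Reichman [5] studied $d$-regular graphs in which expansion excludes such sets. Let $\lambda$ be the second largest absolute value of an adjacency eigenvalue. They proved $m(G,r)=O(n/d^\gamma)$ when $\lambda=O(\sqrt d)$, and also when the girth is $\Omega(\log\log d)$. They proposed two conjectures.

* **Conjecture A.** For fixed $\delta<1$, if $\lambda<\delta d$ then $m(G,2)=O(n/d^2)$.
* **Conjecture B.** If $G$ has no 4-cycle then $m(G,2)=O(n/d^2)$.

In [5], $d$ is thought of as a large constant independent of $n$. Some restriction is needed in Conjecture A, since $m(G,2)\ge2$.

To my knowledge, the bounds of [5] were the best known. The table compares them with ours for $r=2$.

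| Hypothesis on a $d$-regular graph | [5] | This paper |
|---|---|---|
| $\lambda<\delta d$ | $O(n/d^{3/2})$ | $O(n/d^2+\log\log d)$ |
| $\lambda<\delta d$, random seeds, $n$ large | $O(n/d^{3/2})$ | $O(n/d^2)$ |
| $\lambda<\delta d$ and no 4-cycle | $O(n\log d/d^2)$ | $O(n/d^2+\log\log d)$ |
| no 4-cycle | $O(n/d^{7/4})$ | $O(n\log\log d/d^2)$ |
| girth at least 7 | $O(n\log d/d^2)$ | $O(n/d^2)$ |

### 1.2 New results

For $T\subseteq V$, let $\partial T$ be the number of edges with exactly one end in $T$. A nonempty set $T$ is an *$h$-bottleneck* if $\partial T<h|T|$. Let $\nu_h(G)$ be the largest number of pairwise disjoint $h$-bottlenecks.

The *edge expansion* of $G$ is the minimum of $\partial T/|T|$ over $0<|T|\le n/2$. If it is at least $h$, then $\nu_h(G)=1$.

**Theorem 1.** *There is $C=C(r)$ such that, for every graph $G$ on $n$ vertices, every real $h\ge1$ and every integer $t\ge1$,*
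$$m(G,r)\le C\Big(\frac{n}{h^{\gamma-2^{-t}}}+t\,\nu_h(G)\Big).$$
*In particular, for $h\ge4$, the choice $t=\lceil\log\log h\rceil$ gives*
$$m(G,r)\le 2C\Big(\frac{n}{h^{\gamma}}+\nu_h(G)\log\log h\Big).$$

The theorem assumes nothing about degrees, girth or eigenvalues. For example, taking $t$ constant shows that edge expansion $n^{1-1/r+\varepsilon}$ forces a contagious set of size bounded in terms of $r$ and $\varepsilon$. A minimum degree condition alone forces this only when the degree is linear in $n$.

In large expanders the seeds may be chosen at random.

**Theorem 2.** *There are $C,c>0$, depending only on $r$, with the following property. Let $G$ have $n\geq 2$ vertices and edge expansion at least $h\ge2$. Make each vertex a seed independently with probability $\min\{1,Ch^{-\gamma}\}$. Then the seeds are contagious with probability at least $1-h^2n^{-c/\log h}$.*

This probability tends to 1 whenever $\log h=o(\sqrt{\log n})$.

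**Corollary 3.** *Let $0=\mu_1\le\dots\le\mu_n$ be the Laplacian eigenvalues of $G$. If $\mu_{k+1}\ge\mu\ge8$, then*
$$m(G,r)=O_r(n/\mu^\gamma+k\log\log\mu).$$
*In particular, let $G$ be $d$-regular, $d\ge4$, with second largest adjacency eigenvalue at most $(1-\varepsilon)d$. Then*
$$m(G,r)=O_r\big(n/(\varepsilon d)^\gamma+\log\log d\big).$$
*Hence Conjecture A holds for all $n\ge d^2\log\log d$.*

**Corollary 4.** *Let $0<\alpha\le1$ and $\beta>0$. Suppose that every $T\subseteq V$ spans at most $\beta|T|^{1+\alpha}$ edges. Then*
$$m(G,r)\le C(r,\alpha,\beta)\sum_v f(d(v)+4),\qquad
f(x)=\begin{cases}x^{-\gamma}&\text{if }1/\alpha>\gamma,\\ x^{-\gamma}\log\log x&\text{if }1/\alpha=\gamma,\\ x^{-1/\alpha}&\text{if }1/\alpha<\gamma.\end{cases}$$

The case $\alpha=1$ is (1), up to the constant. For graphs with no cycle of length $2k$ one may take $\alpha=1/k$ [4]. Such graphs therefore satisfy
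$$m(G,r)=O_{r,k}\Big(\sum_v(d(v)+1)^{-r/(r-1)}\Big)$$
for all $k,r\ge2$ with $(k,r)\ne(2,2)$. For $k=r=2$ we obtain Conjecture B up to a factor $\log\log d$.

For $K_{s,s'}$-free graphs with $2\le s\le s'$ one may take $\alpha=1-1/s$ [11]. If $s>r$ and the minimum degree is $d$, this gives $m(G,r)=O(n/d^{s/(s-1)})$. For $s'>(s-1)!$, disjoint unions of projective norm graphs [2] show that this order is optimal.

### 1.3 Sharpness, and what remains open

The density in Theorem 2 is optimal up to the constant. Random $d$-regular graphs have edge expansion $\Omega(d)$. By Balogh and Pittel [3], their critical seed density for large fixed $d$ is
$$1-\inf_{0<y<1}\frac{y}{\mathbb P(\mathrm{Bin}(d-1,1-y)<r)}.$$
Taking $y=1-d^{-\gamma}$ shows that this is at least $d^{-\gamma}/2$.

The term $n/h^\gamma$ in Theorem 1 is optimal up to a factor $\log h$. Indeed, Feige, Krivelevich and Reichman [7] showed that $m(G(n,d/n),r)=\Theta(n/(d^\gamma\log d))$ with high probability, over a wide range of $d$. I do not know whether this logarithm can be gained in general. Disjoint unions of cliques show that a term of order $\nu_h$ is needed.

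We do not remove the factor $\log\log d$ from Conjecture B, and we do not prove Conjecture A when $n$ lies between $d^2$ and $d^2\log\log d$ in order of magnitude. There is a concrete obstacle to the former. The incidence graph of a projective plane of order $q$ is $(q+1)$-regular, has $\Theta(q^2)$ vertices, and has no 4-cycle. For $r=2$, its contagious sets are exactly the generating sets of the plane. So Conjecture B implies that all finite projective planes have generating sets of bounded size.

The best bound I know for such generating sets is $O(\log\log q)$. It comes from Bruck's subplane theorem and underlies Miller's $n^{O(\log\log n)}$ isomorphism test for planes [12]. Any improvement on the order of our factor would improve that bound.

### 1.4 Method and conventions

Besides the seeds, we keep a reserve of *roots*. Each root would infect a *cluster* if it were seeded, and the clusters together have order $n/h$ vertices. By expansion, many vertices are adjacent to $r$ different clusters. Seeding a fraction of order $h^{-1/(r-1)}$ of the roots then enlarges the other clusters so much that half of the roots can be discarded. The total cost is a geometric series with sum $O(n/h^\gamma)$.

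The use of one seed to trigger a large prepared set appears in [5, 7]. The new ingredient is Lemma 5, which holds in every graph and can be iterated.

From now on, $C$ and $c$ denote positive constants depending only on $r$, whose values may change. In Sections 2–6 we assume that $h$ is large in terms of $r$. For bounded $h$, Theorems 1 and 2 hold trivially when $C$ is large. Put
$$\sigma=16r^2/h,\qquad p=2(2\sigma)^\gamma.$$

A set $S$ is *closed* if $\langle S\rangle=S$. Each vertex outside a closed set has at most $r-1$ neighbours in it. A *$q$-random* subset contains each element independently with probability $q$. We write $A+x$ for $A\cup\{x\}$, and $e(P,Q)$ for the number of edges between disjoint sets $P$ and $Q$.

## 2. Trading roots for seeds

Fix a linear order on $V$. For a seed set $A$ and a set $R\subseteq V$ of roots, define
$$Z(A,R)=\langle A\rangle\cup\bigcup_{x\in R}\langle A+x\rangle .$$
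Thus $R\subseteq Z(A,R)\subseteq\langle A\cup R\rangle$.

The *cluster* $T_x$ of $x\in R$ is the set of vertices $v\notin\langle A\rangle$ for which $x$ is the first root with $v\in\langle A+x\rangle$. Clusters may be empty. For $X\subseteq R$ put
$$S_X=\langle A\cup X\rangle,\qquad b(X)=\partial S_X+\sum_{x\in R}\partial(T_x\setminus S_X).$$
The sets $S_X$ and $T_x\setminus S_X$ $(x\in R)$ are pairwise disjoint and cover $Z(A,R)$.

**Lemma 5.** *Let $\varphi,\psi\in(0,1]$ satisfy $\varphi^{r-1}\psi=\sigma$. Let $X$ be a $\varphi$-random subset of $R$, and let $R'$ be an independent $\psi$-random subset of $R$. Let $\mathcal C$ be the event that*
$$|X|\le4\varphi|R|+4r\quad\text{and}\quad|R'|\le4\psi|R|+4 .$$
*Then*
$$\mathbb E\big[\,|Z(A\cup X,R')|\,\mathbf 1_{\mathcal C}\big]\ \ge\ \frac2h\,\mathbb E\,b(X)-\frac{\sigma n}2 .$$

*Proof.* For $v\in V$, let $L(v)$ be the set of roots $x$ such that $v\notin\langle A+x\rangle$ and $v$ has a neighbour in $T_x$.

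*Step 1.* We claim that, for every $X\subseteq R$,
$$b(X)\le2rn+2r\sum_{v\notin S_X}|L(v)|.\tag{2}$$
Each edge is counted at most twice in $b(X)$, and at most $rn$ edges leave the closed set $S_X$.

Every other counted edge has both ends outside $S_X$. We can name its ends $u,v$ so that $u\in T_x$, and $v$ lies either outside $Z(A,R)$ or in a cluster $T_y$ with $y>x$. In both cases $v\notin\langle A+x\rangle$, so $x\in L(v)$. Since $\langle A+x\rangle$ is closed, each pair $(v,x)$ accounts for at most $r-1$ edges. This proves (2).

*Step 2.* If $v\notin S_X$, then $|L(v)\cap X|<r$, because the clusters are disjoint and $T_x\subseteq S_X$ for $x\in X$.

In independent trials with success probability $\varphi$, the time of the $r$th success has mean $r/\varphi$. Markov's inequality therefore gives $N\cdot\mathbb P(\mathrm{Bin}(N,\varphi)<r)\le r/\varphi$ for every $N$. Hence
$$|L(v)|\,\mathbb P(v\notin S_X)\le\ell(v):=\min\{|L(v)|,\,r/\varphi\}.$$
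Put $k(v)=\lfloor\ell(v)/r\rfloor$. Taking expectations in (2), we obtain
$$\sum_vk(v)\ge\frac1r\sum_v\ell(v)-n\ge\frac{\mathbb E\,b(X)}{2r^2}-2n.\tag{3}$$

*Step 3.* Fix $v$, and choose $k=k(v)$ disjoint ordered $r$-tuples of distinct elements of $L(v)$. Call a tuple $(x_1,\dots,x_r)$ *successful* if $x_1,\dots,x_{r-1}\in X$ and $x_r\in R'$. In that case $\langle (A\cup X)+x_r\rangle$ contains $T_{x_1},\dots,T_{x_r}$, and so it contains $r$ distinct neighbours of $v$. Hence $v\in Z(A\cup X,R')$.

The tuples succeed independently, each with probability $\sigma$. Also $k\sigma\le\sigma/\varphi\le1$. So some tuple succeeds with probability $1-(1-\sigma)^k\ge k\sigma/2$.

Condition on a particular tuple being the first successful one. This forces $r-1$ roots into $X$ and one root into $R'$. The failure of an earlier tuple does not increase the probability that any given root of that tuple lies in $X$, or in $R'$. All other choices are unaffected. The conditional means of $|X|$ and $|R'|$ are therefore at most $\varphi|R|+r$ and $\psi|R|+1$. By Markov's inequality, $\mathcal C$ has conditional probability at least $1/2$.

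Thus $\mathbb P(v\in Z(A\cup X,R')\text{ and }\mathcal C)\ge k(v)\sigma/4$. Sum over $v$, and use (3) together with $\sigma/(8r^2)=2/h$. ∎

The lower bound in Lemma 5 is at least $\sigma n$ as soon as $\mathbb E\,b(X)\ge\frac34h\sigma n$.

**Proposition 6.** *Suppose that $\partial T\ge h|T|$ whenever $|T|<\sigma n$. Then, for every integer $t\ge1$, there is a set $A$ with $|\langle A\rangle|\ge\sigma n$ and $|A|\le C(nh^{-\gamma+2^{-t}}+t)$.*

*Proof.* Put $Q=h^{2^{-t}}$. For $0\le j<t$ let
$$\psi_j=\tfrac18Q^{-2^j},\qquad\varphi_j=(\sigma/\psi_j)^{1/(r-1)}.$$
Since $\psi_j\ge h^{-1/2}/8\ge\sigma$, we have $\varphi_j\le\min\{1,\,8Q^{2^j}\sigma^{1/(r-1)}\}$.

We construct pairs $(A_j,R_j)$ satisfying
$$|Z(A_j,R_j)|\ge\sigma n,\qquad|R_j|\le2^{-j}Q^{1-2^j}\sigma n+8.\tag{4}$$
Start with $A_0=\emptyset$ and any set $R_0$ of size $\lceil\sigma n\rceil$.

Given $(A_j,R_j)$ with $j<t$, call $X\subseteq R_j$ *cheap* if $|X|\le4\varphi_j|R_j|+4r$. By (4), every cheap set satisfies
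$$|X|\le32\cdot2^{-j}Q\sigma^\gamma n+32+4r.\tag{5}$$
If $|\langle A_j\cup X\rangle|\ge\sigma n$ for some cheap $X$, we stop and output $A_j\cup X$.

Suppose there is no such $X$. Singletons are cheap, so every cluster has fewer than $\sigma n$ vertices. For cheap $X$, the expansion hypothesis then applies to every set in the definition of $b(X)$. It gives $b(X)\ge h|Z(A_j,R_j)|\ge h\sigma n$.

A $\varphi_j$-random subset of $R_j$ is cheap with probability at least $3/4$. So Lemma 5 supplies a cheap $X$ and a set $R'$ with
$$|R'|\le\tfrac12Q^{-2^j}|R_j|+4,\qquad|Z(A_j\cup X,R')|\ge\sigma n .$$
Then $A_{j+1}=A_j\cup X$ and $R_{j+1}=R'$ satisfy (4).

If we reach $j=t$, we output $A_t\cup R_t$, which infects $Z(A_t,R_t)$. Here $|R_t|\le Q\sigma n/h+8\le Q\sigma^\gamma n+8$. In either case, summing (5) shows that the output has size at most $C(Q\sigma^\gamma n+t)$. ∎

Proposition 6 already proves Theorem 1 for graphs of edge expansion at least $h$. In such a graph, a closed set $S\ne V$ satisfies $h\min\{|S|,n-|S|\}\le\partial S\le(r-1)(n-|S|)$, which forces $|S|<\sigma n$. The next three sections remove the assumption of global expansion.

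## 3. Random seeds create a poorly attached set

The function $g(T)=\partial T-h|T|$ is submodular:
$$g(T\cup K)+g(T\cap K)\le g(T)+g(K).$$
So, for $W\subseteq V$, the minimizers of $g$ among subsets of $W$ are closed under unions. Let $\operatorname{core}(W)$ be the largest such minimizer.

**Lemma 7.** *Let $K=\operatorname{core}(W)$.*

*(a) If $W\subseteq W'$, then $K\subseteq\operatorname{core}(W')$.*

*(b) Every $T\subseteq W$ satisfies $\partial T\ge h|T\setminus K|$.*

*(c) For every $S\subseteq V$, the set $T=K\setminus S$ satisfies $\partial T\le h|T|+2e(T,S)$.*

*Proof.* (a) Let $K'=\operatorname{core}(W')$. Since $g(K\cap K')\ge g(K)$, submodularity gives $g(K\cup K')\le g(K')$. By maximality, $K\subseteq K'$.

(b) Since $g(T\cup K)\ge g(K)$, submodularity gives $g(T)\ge g(T\cap K)\ge-h|T\cap K|$.

(c) We have $g(K\cap S)\ge g(K)=g(K\cap S)+g(T)-2e(T,K\cap S)$. ∎

**Proposition 8.** *Let $G$ be any graph on $n\ge1$ vertices, and let $J\subseteq V$ with $|J|\le n/2$. If $A$ is a $p$-random subset of $V\setminus J$, then*
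$$\mathbb E\,|\operatorname{core}(\langle A\rangle)|\ge n/h^2 .$$

*Proof.* Put $\psi=1/2$ and $\varphi=(2\sigma)^{1/(r-1)}$, so that $\varphi\ge1/h$. Let $A_0=\emptyset$, and let $R_0$ be a $2\sigma$-random subset of $V\setminus J$.

Given $(A_j,R_j)$, choose independently a $\varphi$-random set $X_j\subseteq R_j$ and a $\psi$-random set $R_{j+1}\subseteq R_j$. Put $A_{j+1}=A_j\cup X_j$. Write
$$Z_j=Z(A_j,R_j),\qquad A_\infty=\bigcup_jX_j,\qquad S=\langle A_\infty\rangle,\qquad K=\operatorname{core}(S).$$
The vertices of $V\setminus J$ belong to $A_\infty$ independently, each with probability at most $\sum_{j\ge0}2\sigma2^{-j}\varphi=p$. By Lemma 7(a), it suffices to prove $\mathbb E|K|\ge n/h^2$. Suppose that this fails.

We show by induction that $\mathbb E|Z_j|\ge\sigma n$ for all $j$. This holds for $j=0$ because $R_0\subseteq Z_0$.

For the inductive step, define the clusters $T_x$ and the function $b$ from $(A_j,R_j)$. Let
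$$D_j=\bigcup_{x\in R_j}\big(T_x\cap\operatorname{core}(\langle A_j+x\rangle)\big).$$
If $v\in D_j\cap T_x$ and $x\in X_j$, then $v\in K$ by Lemma 7(a). Thus $\varphi\,\mathbb E|D_j|\le\mathbb E|K|$, and so $\mathbb E|D_j|\le n/h$.

Apply Lemma 7(b) to $S_{X_j}\subseteq S$, and to $T_x\setminus S_{X_j}\subseteq\langle A_j+x\rangle$ for each $x\in R_j$. This gives
$$b(X_j)\ge h\big(|Z_j|-|K|-|D_j|\big).$$
Hence $\mathbb E\,b(X_j)\ge h\sigma n-2n\ge\frac34h\sigma n$. Apply Lemma 5 conditionally on $(A_j,R_j)$ and then average. We obtain $\mathbb E|Z_{j+1}|\ge\sigma n$, which completes the induction.

Almost surely $R_j$ is empty for large $j$, and then $Z_j=S$. By bounded convergence, $\mathbb E|S|\ge\sigma n$. On the other hand, Lemma 7(b) gives $h(|S|-|K|)\le\partial S\le rn$. Therefore $\mathbb E|S|\le rn/h+n/h^2<\sigma n$, a contradiction. ∎

## 4. Graphs without small bottlenecks

Proposition 8 gives events of probability at least $h^{-2}$. We now show that such an event can usually be forced by $O(\log h)$ extra seeds.

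Let $\mathcal E$ be a nonempty increasing family of subsets of a finite set, and put
$$\operatorname{dist}(A,\mathcal E)=\min\{|X|:A\cup X\in\mathcal E\}.$$
Write $\mathbb P_q$ and $\mathbb E_q$ for probability and expectation when $A$ is $q$-random. The proof of the next lemma uses Talagrand's induction method [15].

**Lemma 9.** *For $0<q\le1/2$ we have $\mathbb E_{2q}\,2^{\operatorname{dist}(A,\mathcal E)}\le1/\mathbb P_q(\mathcal E)$.*

*Proof.* We use induction on the size of the ground set; the empty case is trivial. Fix an element $z$. On the remaining elements define
$$\mathcal E_0=\{B:B\in\mathcal E\},\qquad\mathcal E_1=\{B:B+z\in\mathcal E\}.$$
Let $a_i=\mathbb P_q(\mathcal E_i)$, so that $a_0\le a_1$ and $a_1>0$. Put $u=\max\{a_0/a_1,\,1/2\}$.

Write $B=A\setminus\{z\}$. If $z\in A$, then $\operatorname{dist}(A,\mathcal E)=\operatorname{dist}(B,\mathcal E_1)$. If $z\notin A$, the distance is at most $1+\operatorname{dist}(B,\mathcal E_1)$, and it is also at most $\operatorname{dist}(B,\mathcal E_0)$ when $\mathcal E_0\neq\emptyset$. By induction, with $1/0=\infty$,
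$$\mathbb E_{2q}\,2^{\operatorname{dist}(A,\mathcal E)}\le\frac{2q}{a_1}+(1-2q)\min\Big\{\frac1{a_0},\frac2{a_1}\Big\}=\frac{1-2q(1-u)}{a_1u}.$$
Also
$$\mathbb P_q(\mathcal E)=qa_1+(1-q)a_0\le a_1\big(u+q(1-u)\big)\le a_1u\big(1+2q(1-u)\big).$$
The product of the two bounds is at most 1. ∎

**Proposition 10.** *If every $(h+2r)$-bottleneck of $G$ has more than $h^3$ vertices, then $m(G,r)\le Cn/h^\gamma$.*

*Proof.* We first define a deterministic sequence of vertices. Given $v_1,\dots,v_{i-1}$, put $S_i=\langle\{v_1,\dots,v_{i-1}\}\rangle$. Stop if $S_i=V$. Otherwise let $G_i=G-S_i$. For $A\subseteq V$, let $K_i(A)$ be the core of the closure of $A\setminus S_i$, with both core and closure computed in $G_i$.

By Proposition 8 and averaging, there is a vertex $v_i$ of $G_i$ for which the increasing family
$$\mathcal E_i=\{A\subseteq V:v_i\in K_i(A)\}$$
satisfies $\mathbb P_p(\mathcal E_i)\ge h^{-2}$. This procedure produces a contagious set $\{v_1,\dots,v_N\}$ with $N\le n$.

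Given $A$, call $i$ *bad* if $\operatorname{dist}(A,\mathcal E_i)>4\log h$. If $A$ is $2p$-random, then Lemma 9 and Markov's inequality show that each $i$ is bad with probability at most $h^{-2}$. Fix a set $A$ for which $|A|$ plus the number of bad indices is at most $(2p+h^{-2})n$. Seed $A$ and every $v_i$ with $i$ bad.

Now consider $i=1,\dots,N$ in turn, making sure at step $i$ that $v_i$ is infected. Let $S$ be the closure of all seeds chosen before step $i$. Then $S\supseteq A\cup S_i$. If $v_i\in S$, do nothing.

Otherwise $i$ is not bad. Add a set $X$ of at most $4\log h$ seeds with $A\cup X\in\mathcal E_i$. The set $T=K_i(A\cup X)\setminus S$ contains $v_i$, and all of it is newly infected. By Lemma 7(c) in $G_i$, and because $S$ is closed in $G$,
$$\partial_GT=\partial_{G_i}T+e(T,S_i)\le h|T|+2e(T,S\setminus S_i)+e(T,S_i)\le(h+2r-2)|T|.$$
So $T$ is an $(h+2r)$-bottleneck, and $|T|>h^3$. Seeds are therefore added in at most $n/h^3$ steps. The total number of seeds is at most
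$$(2p+h^{-2}+4h^{-3}\log h)\,n\le Cn/h^\gamma.\qquad∎$$

## 5. Proof of Theorem 1

Inside a small bottleneck we find an expander. We use a density-maximizing choice of the kind introduced by Komlós and Szemerédi [10].

**Lemma 11.** *Every $(h/2)$-bottleneck $T$ with $|T|\le h^3$ contains an $h$-bottleneck $U$ such that, for every integer $t\ge1$,*
$$m(G[U],r)\le C\big(|U|h^{-\gamma+2^{-t}}+t\big).$$

*Proof.* In this proof $\partial$ refers to $G$. Choose a nonempty $U\subseteq T$ minimizing
$$\Phi(U)=\frac{\partial U}{|U|}+\frac h6\log_h|U| .$$
Since $\Phi(U)\le\Phi(T)<h$, the set $U$ is an $h$-bottleneck.

Let $P$ be a nonempty proper subset of $U$. Minimality gives
$$\partial P\ge|P|\Big(\frac{\partial U}{|U|}+\frac h6\log_h\frac{|U|}{|P|}\Big),\qquad\partial(U\setminus P)\ge|U\setminus P|\,\frac{\partial U}{|U|}.$$
Since $2e(P,U\setminus P)=\partial P+\partial(U\setminus P)-\partial U$, it follows that
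$$e(P,U\setminus P)\ge\frac h{12}\,|P|\log_h\frac{|U|}{|P|}.\tag{6}$$

Put $h'=h/24$ and $\sigma'=16r^2/h'$, so that $\sigma'\le h^{-1/2}$. If $|P|\le\sigma'|U|$, then (6) gives $e(P,U\setminus P)\ge h'|P|$. So Proposition 6 applies to $G[U]$ with parameter $h'$. It gives a seed set of the required size whose closure $P$ in $G[U]$ has $|P|\ge\sigma'|U|$.

Suppose that $P\ne U$. Since $P$ is closed in $G[U]$, we have $e(P,U\setminus P)\le(r-1)|U\setminus P|$.

If $|P|\le|U|/2$, then (6) and the concavity of $x\log(1/x)$ on $[\sigma',1/2]$ give
$$e(P,U\setminus P)\ge|U|\min\Big\{16r^2,\ \frac h{24\log h}\Big\}>r|U|.$$
If $|P|>|U|/2$, then (6) applied to $U\setminus P$ gives
$$e(P,U\setminus P)\ge\frac h{12\log h}\,|U\setminus P|>r|U\setminus P|.$$
Both cases are contradictory, so $P=U$. ∎

*Proof of Theorem 1.* Let $S$ denote the closure of the seeds chosen so far; initially $S=\emptyset$. As long as $V\setminus S$ contains an $(h/2)$-bottleneck of $G$ with at most $h^3$ vertices, apply Lemma 11 to it and add seeds that infect the resulting set $U$.

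The sets $U$ obtained in this way are pairwise disjoint $h$-bottlenecks of $G$. So this phase uses at most $C(nh^{-\gamma+2^{-t}}+t\,\nu_h(G))$ seeds.

When the phase ends, every $T\subseteq V\setminus S$ with $|T|\le h^3$ satisfies
$$\partial_{G-S}T\ge\partial_GT-(r-1)|T|\ge(h/2-r)|T|\ge(h/3+2r)|T|.$$
By Proposition 10 with parameter $h/3$, a further $Cn/h^\gamma$ seeds infect $G-S$. ∎

## 6. Proof of Theorem 2

We use the following inequality of Talagrand [14].

*There is an absolute constant $c_0>0$ with this property. Let $\mathcal E$ be an increasing family, let $F(q)=\mathbb P_q(\mathcal E)$, and let $0<q\le1/2$ and $0<\eta<1$. Suppose that $\mathbb P_q(A\in\mathcal E,\ A\setminus\{v\}\notin\mathcal E)\le\eta$ for every element $v$. Then*
$$F'(q)\ge c_0\,\frac{\log(1/\eta)}{q\log(2/q)}\,F(q)(1-F(q)).\tag{7}$$

Let $G$ have edge expansion at least $h$. Then $n>h$, so we may assume $n\ge512$. In this section, $p$ and the core are defined with $h/2$ in place of $h$. Thus $p=\Theta_r(h^{-\gamma})$ and $2p\le1/2$.

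For $J\subseteq V$, let $F_J(q)$ be the probability that a $q$-random subset of $V\setminus J$ is contagious in $G$.

By Lemma 7(c) with $S=\emptyset$, a nonempty core is an $h$-bottleneck, so it has more than $n/2$ vertices. A closed set with more than $n/2$ vertices equals $V$, since its complement $Y$ satisfies $h|Y|\le\partial Y\le(r-1)|Y|$. Hence Proposition 8 gives
$$F_J(p)\ge h^{-2}\qquad\text{whenever }|J|\le n/2.\tag{8}$$

We use the freedom in $J$ to remove influential vertices. Choose $J\subseteq V$ minimizing
$$\int_p^{2p}F_J(q)\,dq+\frac{2p|J|}n .$$
Comparison with the empty set gives $|J|\le n/2$. Comparison with $J+v$ gives
$$\int_p^{2p}\big(F_J(q)-F_{J+v}(q)\big)\,dq\le\frac{2p}n\qquad\text{for all }v\notin J.\tag{9}$$
The integrand is the probability that the random set is contagious but stops being so when $v$ is removed. In particular it is nonnegative, and it is the quantity in the hypothesis of (7).

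Put $\tau=n^{-1/3}$. Call $q\in[p,2p]$ *exceptional* if $F_J(q)-F_{J+v}(q)>2\tau$ for some $v\notin J$. Divide $[p,2p]$ into at most $2/\tau$ intervals, on each of which $F_J$ increases by at most $\tau$.

Suppose that $q$ is exceptional because of $v$, and that its interval begins at $q_0$. Since $F_{J+v}$ is nondecreasing, we have $F_J-F_{J+v}>\tau$ throughout $[q_0,q]$. By (9), $q-q_0\le2p/(n\tau)$. The exceptional values therefore have measure at most $4p/(n\tau^2)\le p/2$.

By (8), and because the empty set is not contagious, $0<F_J<1$ on $[p,2p]$. The function $\ln\big(F_J/(1-F_J)\big)$ is nondecreasing there. By (7) with $\eta=2\tau$, its derivative at each non-exceptional point is at least $c\log n/(p\log h)$. Integrating and using (8), we get
$$\frac{F_J(2p)}{1-F_J(2p)}\ge h^{-2}n^{c/\log h}.$$
Therefore $F_\emptyset(2p)\ge F_J(2p)\ge1-h^2n^{-c/\log h}$. ∎

## 7. Proofs of the corollaries

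*Proof of Corollary 3.* Suppose that $T_1,\dots,T_{k+1}$ are disjoint $(\mu/2)$-bottlenecks. Every nonzero vector $w=\sum_ia_i\mathbf 1_{T_i}$ then satisfies
$$\sum_{uv\in E}(w(u)-w(v))^2\le2\sum_ia_i^2\,\partial T_i<\mu\sum_vw(v)^2 .$$
The min–max principle gives $\mu_{k+1}<\mu$, a contradiction. So $\nu_{\mu/2}(G)\le k$, and Theorem 1 applies.

In the regular case $\mu_2\ge\varepsilon d$, so we take $k=1$ and $\mu=\varepsilon d$. If $\varepsilon d<8$, the stated bound is trivial. ∎

*Proof of Corollary 4.* Constants may now depend on $\alpha$ and $\beta$ as well as $r$.

First let $H$ be an induced subgraph of $G$ with minimum degree at least $D\ge8$. A $(D/2)$-bottleneck $T$ of $H$ spans more than $D|T|/4$ edges, so $|T|>(D/(4\beta))^{1/\alpha}$. Thus $\nu_{D/2}(H)\le C|V(H)|D^{-1/\alpha}$.

Apply Theorem 1 with $h=D/2$. If $1/\alpha\ge\gamma$, use its second bound. Otherwise use its first bound, with a constant $t$ such that $2^{-t}\le\gamma-1/\alpha$. In every case,
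$$m(H,r)\le C\,|V(H)|\,f(D+4).\tag{10}$$
This holds trivially for $0\le D<8$ as well.

Put $W_0=V$. For $i\ge1$, let $W_i$ be the vertex set of the largest subgraph of $G$ with minimum degree at least $2^ir$. These sets are nested and eventually empty. We infect them in decreasing order of $i$.

Suppose that the current closed infected set $S$ contains $W_{i+1}$. Then $G[W_i\setminus S]$ has at most $n-|W_{i+1}|$ vertices, all of degree at least $(2^i-1)r$. By (10), it can be infected with at most $C(n-|W_{i+1}|)f(2^{i+2})$ further seeds.

The vertices outside $W_{i+1}$ can be deleted one at a time, each having degree less than $2^{i+1}r$ when it is deleted. Their degrees in $G$ therefore sum to at most $2^{i+2}r(n-|W_{i+1}|)$. So at least half of them have degree at most $2^{i+3}r$. Summing over $i$ gives
$$m(G,r)\le C\sum_v\ \sum_{\substack{i\ge0\\ 2^{i+3}r\ge d(v)}}f(2^{i+2})\le C\sum_vf(d(v)+4).\qquad∎$$
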